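\documentclass[10pt, letterpaper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\textbf{A Short Proof of the Tensor Induction Formula for the Ghost Ring of the Trivial Source Ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\textbf{Abstract.}
Tensor induction along a right-free biset gives a multiplicative map between trivial source rings.
Rob Carman found a formula for the unique multiplicative extension of this map to ghost rings,
and proved it by a long calculation with monomial modules.
We give a short proof of his theorem in full.
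The formula reduces to the case of an indecomposable module for a $p$-hypo-elementary group,
where either both sides vanish or the module has dimension one.
The existence of tensor induction on virtual modules, the well-definedness of the extension, and its uniqueness then follow formally,
as do the inflation functor structures on the unit groups of the trivial source ring and its ghost ring.

\section{Introduction}\label{Intro}

Tensor induction is not additive, but it is multiplicative, and so it acts on the unit groups of representation rings.
To compute with it, one wants to know its effect on ghost coordinates.
For the Burnside ring the answer is a product over double cosets (see \cite{Yoshida}),
and for the character ring there is a similar formula of David Gluck and Marty Isaacs \cite{GluIsa}.
Tensor induction for monomial Burnside rings has been studied by Laurence Barker \cite{Barker}
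and by Serge Bouc and Hatice Mutlu \cite{BoucMutlu}.
The case of the trivial source ring is the main theorem of Rob Carman's article \cite[Theorem 8.1]{Carman}.
The statement we prove, and the constructions that enter into it, are his.

Carman's proof is the only earlier one known to us.
It starts from the theorem that monomial modules generate the trivial source ring.
It then determines the linear character of every stabilizer in a tensor induced monomial module,
matches two sets of fixed points, and compares the resulting products over cycles by means of congruences.
Separate calculations show that the formula is independent of choices and takes values in the ghost ring.

The proof given here needs no induction theorem and none of these calculations.
For a transitive biset between $p$-hypo-elementary groups, the relevant ghost coordinate of the tensor induced module is additive.
So we may take the module to be a summand of a transitive permutation module $FX$.
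The normal Sylow $p$-subgroup fixes either no point of $X$ or every point.
In the first case both sides of the formula are zero, and in the second the module is a linear character.
Beyond standard facts on trivial source modules, we quote only the description of the species of the trivial source ring
(Proposition \ref{species}), which does not involve tensor induction. No result of \cite{Carman} is used.

Several of the individual ideas are familiar.
The additivity of a norm followed by fixed points is well known in equivariant homotopy theory;
see Hill, Hopkins and Ravenel \cite[Section 2.5.4]{HHR}.
Our computation for a linear character is the classical evaluation of a transfer as a power map.
The use of finite differences is due to Andreas Dress \cite{Dress}.
The cancellation of an integer at the end of the proof is Carman's argument for uniqueness,
which we use to obtain well-definedness as well.

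Section \ref{GhostRings} sets up the ghost ring, and Sections \ref{AlgMaps} and \ref{TenMod}
give the little we need about algebraic maps and tensor induction.
Carman's theorem is stated and proved in Section \ref{TenFun} as Theorem \ref{main}.
In Section \ref{UnitGp} we deduce the application to unit groups.

{\bf Notation and Conventions.}
Groups, $G$-sets and bisets are finite, and modules are finitely generated.
We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.
The trivial source modules are the direct summands of permutation modules.
Let $U$ be a $(G,H)$-biset that is right-free, meaning that $H$ acts freely.
For $S\leq G$ and $u\in U$, put $S_u=\{g\in S:gu\in uH\}$.
The equation $gu=u\varphi_u(g)$ defines a homomorphism $\varphi_u:S_u\longrightarrow H$, whose image we call $S^u$.
A product indexed by $S\backslash U/H$ runs over representatives of the $(S,H)$-orbits.

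\section{Ghost Rings}\label{GhostRings}

Let $(K,\mathcal O,F)$ be a $p$-modular system that is large enough for the groups considered.
Reduction identifies the Grothendieck rings, with respect to direct sums, of trivial source $\mathcal OG$-modules and trivial source $FG$-modules
\cite[Section 3.11]{Benson}, and it commutes with tensor induction and with the Brauer construction.
We therefore work over $F$ and write $T(G)$ for both rings.
Let $\mu\in\mathcal O$ be a root of unity whose order $q$ is the least common multiple of the $p'$-parts of the exponents of our groups.
For $i$ prime to $q$, let $\delta_i$ be the automorphism of $\Q(\mu)$ with $\delta_i(\mu)=\mu^i$.

Let $\mathscr T_p(G)$ be the set of pairs $(E,c)$ such that $E\leq G$ and $E/O_p(E)$ is a cyclic $p'$-group with generator $c$.
Such groups $E$ are called $p$-hypo-elementary.
If $P=O_p(E)$ and $V$ is an $FE$-module, we write $\tau_{E,c}(V)$ for the value at $c$ of the Brauer character of the Brauer construction
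$$V(P)=V^P\Big/\sum_{R<P}\mathrm{tr}_R^P(V^R).$$
The ghost ring $\tilde T(G)$ consists of the tuples $z\in\prod_{(E,c)\in\mathscr T_p(G)}\Z[\mu]$ such that
\begin{equation}\label{invariance}
z\text{ is constant on $G$-conjugacy classes, and }z_{(E,c^i)}=\delta_i(z_{(E,c)})\text{ for all $i$ prime to $q$.}
\end{equation}
The second condition puts $z_{(E,c)}$ in the cyclotomic ring given by the order of $c$, so enlarging $q$ does not change $\tilde T(G)$.
The duality on $\tilde T(G)$ applies $\delta_{-1}$ to each coordinate.
The ghost map is the additive map
$$\tau_G:T(G)\longrightarrow\tilde T(G),\quad[M]\mapsto(\tau_{E,c}(M))_{(E,c)\in\mathscr T_p(G)}.$$
We use the following standard result in the form given in \cite[Proposition 2.18]{BoucThev}; see also \cite[Corollary 5.5.5]{Benson}.

\begin{proposition}\label{species}
The map $\tau_G$ is a ring morphism.
It induces an isomorphism from $\Q(\mu)\otimes_\Z T(G)$ onto the ring of $\Q(\mu)$-valued tuples on $\mathscr T_p(G)$
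that are constant on conjugacy classes.
\end{proposition}

In particular $\tau_G$ is injective, and \emph{every $z\in\tilde T(G)$ has a positive multiple in $\tau_G(T(G))$}.
Indeed, $z=\sum_j\alpha_j\tau_G([M_j])$ for unique $\alpha_j\in\Q(\mu)$, where $M_j$ runs over the indecomposable trivial source modules.
By (\ref{invariance}) the same equation holds with $\delta_i(\alpha_j)$ in place of $\alpha_j$, so the $\alpha_j$ are rational.

The ghost ring $\tilde B(G)$ of the Burnside ring consists of the conjugation invariant tuples of integers $(b_S)_{S\leq G}$.
It maps to $\tilde T(G)$ by $\tilde l_G((b_S)_S)=(b_E)_{(E,c)}$.

We will evaluate $\tau_{E,c}$ by means of one observation.

\begin{lemma}\label{permuted}
Let $(E,c)\in\mathscr T_p(G)$ and $P=O_p(E)$. Let $Y$ be an $E$-set,
and let $V=\bigoplus_{y\in Y}V_y$ be an $FE$-module with $gV_y=V_{gy}$ for all $g\in E$ and $y\in Y$. Then
$$V(P)\cong\bigoplus_{y\in Y^P}V_y(P)\quad\text{and}\quad\tau_{E,c}(V)=\sum_{y\in Y^E}\tau_{E,c}(V_y).$$
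\end{lemma}
\begin{proof}
A $P$-fixed vector supported on the $P$-orbit of $y$ is the trace, from the stabilizer of $y$ in $P$, of its $y$-component.
So nontrivial $P$-orbits contribute nothing to $V(P)$.
The remaining summands $V_y(P)$ are permuted by $\langle c\rangle$.
A nontrivial orbit gives a module induced from a proper subgroup of $\langle c\rangle$, and its Brauer character vanishes at $c$.
\end{proof}

\section{Algebraic Maps}\label{AlgMaps}

For a function $f$ between abelian groups, put $D_bf(a)=f(a+b)-f(a)$.
One calls $f$ \emph{algebraic} if, for some $r\geq0$, all the differences $D_{b_0}\cdots D_{b_r}f$ vanish.
The least such $r$ is its \emph{degree}.
A product of $r$ additive maps into a commutative ring has degree at most $r$,
since $D_b$ turns it into a linear combination of shorter products.

\begin{lemma}\label{differences}
An algebraic function $f$ on $T(H)$ is determined by its values on the classes of modules,
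and its image lies in the subgroup generated by those values.
\end{lemma}
\begin{proof}
Let $a=[M]-[N]$, and let $r$ be at least the degree of $f$. Expanding $D_{[N]}^{r+1}f(a)=0$ gives
\[f(a)=\sum_{j=0}^r(-1)^j\binom{r+1}{j+1}f([M]+j[N]).\qedhere\]
\end{proof}

\section{Tensor Induction of Modules}\label{TenMod}

Let $U$ be a right-free $(G,H)$-biset, and choose representatives $u_1,\dots,u_n$ of $U/H$.
Each $g\in G$ determines a permutation $\pi$ and elements $h_i\in H$ by $gu_i=u_{\pi(i)}h_i$.
For an $FH$-module $M$, the tensor induced $FG$-module $t_U(M)$ is $M^{\otimes n}$,
on which $g$ acts by applying $h_i$ to the $i$th factor and moving the result to position $\pi(i)$.
Another choice of representatives gives an isomorphic module:
reorder the factors and multiply each by the appropriate element of $H$.
Listing the representatives of $U$ before those of $U'$ shows that
\begin{equation}\label{union}
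t_{U\sqcup U'}(M)\cong t_U(M)\otimes_Ft_{U'}(M).
\end{equation}

If $X$ is an $H$-set, the same rule makes $X^n$ a $G$-set, and $t_U(FX)\cong F[X^n]$.
Since $t_U$ is a functor, it preserves split injections. Hence
\begin{equation}\label{summand}
M\mid FX\quad\text{implies}\quad t_U(M)\mid F[X^n],
\end{equation}
and so $t_U$ preserves trivial source modules.

The tensor induction function $T(U):T(H)\longrightarrow T(G)$ is the algebraic function with $T(U)([M])=[t_U(M)]$
for all trivial source modules $M$.
By Lemma \ref{differences} there is at most one such function.
Its existence, obtained in \cite{Carman} from a theorem of Dress, will come out of our proof.
The corresponding function for the ghost rings of Burnside rings is
$$\tilde B(U):\tilde B(H)\longrightarrow\tilde B(G),\quad
b\mapsto\Bigg(\prod_{u\in S\backslash U/H}b_{S^u}\Bigg)_{S\leq G}.$$
Here the representatives do not matter, since moving $u$ within $SuH$ only conjugates $S^u$.

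\section{Tensor Induction Functions}\label{TenFun}

Let $(E,c)\in\mathscr T_p(G)$, let $P=O_p(E)$, and let $u\in U$.
The index $[E:E_u]$ is the product of $e_u=[E:PE_u]$ and the $p$-power $f_u=[PE_u:E_u]$.
So $c^{[E:E_u]}$, like $c^{e_u}$, generates $PE_u/P$.
Since $P\cap E_u$ is a normal Sylow $p$-subgroup of $E_u$, its image under $\varphi_u$ is $O_p(E^u)$, and we have a surjection
$$PE_u/P\cong E_u/(P\cap E_u)\longrightarrow E^u/O_p(E^u).$$
We define $c^u$ to be the image of $c^{[E:E_u]}$, so that $(E^u,c^u)\in\mathscr T_p(H)$.
This is the same element as in \cite{Carman}, where it is written as the $f_u$th power of the image of $c^{e_u}$.
Carman's formula is
\begin{equation}\label{formula}
\tilde T(U)(z)=\Bigg(\prod_{u\in E\backslash U/H}z_{(E^u,c^u)}\Bigg)_{(E,c)\in\mathscr T_p(G)}\qquad\text{for }z\in\tilde T(H).
\end{equation}

\begin{theorem}[Carman]\label{main}
Let $U$ be a right-free $(G,H)$-biset.
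Formula (\ref{formula}) does not depend on the choice of representatives,
and defines a function $\tilde T(U):\tilde T(H)\longrightarrow\tilde T(G)$.
This function is multiplicative, preserves duals, is algebraic of degree $|U/H|$, and satisfies
$$\tilde T(U)\circ\tau_H=\tau_G\circ T(U)\quad\text{and}\quad\tilde T(U)\circ\tilde l_H=\tilde l_G\circ\tilde B(U).$$
It is the only multiplicative function $f:\tilde T(H)\longrightarrow\tilde T(G)$ with $f\circ\tau_H=\tau_G\circ T(U)$.
\end{theorem}
\begin{proof}
Choose the representatives in (\ref{formula}) arbitrarily.
This gives a function $\Phi$ from $\tilde T(H)$ to the ring $\Pi=\prod_{\mathscr T_p(G)}\Z[\mu]$.
Part (a) shows that $\Phi$ computes tensor induction on modules, and is the heart of the proof.
Part (b) reads off the properties visible in the formula, part (c) passes to virtual modules,
and part (d) proves uniqueness and well-definedness together.

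\medskip
(a) We claim that, for every trivial source $FH$-module $M$ and every $(E,c)\in\mathscr T_p(G)$,
\begin{equation}\label{key}
\tau_{E,c}(t_U(M))=\prod_{u\in E\backslash U/H}\tau_{E^u,c^u}(M).
\end{equation}
Only the left action of $E$ is involved, so we may take $G=E$.
By (\ref{union}), both sides turn disjoint unions of bisets into products, so we may take $U=EuH$.
Let $g_1=1,g_2,\dots,g_n$ represent $E/E_u$, and construct $t_U$ from $u_i=g_iu$.
For $g\in E$ we then have
\begin{equation}\label{hi}
h_i=\varphi_u(g_{\pi(i)}^{-1}gg_i)\in E^u.
\end{equation}
Thus both sides depend only on the restriction of $M$ to $E^u$, and we may replace $H$ by $E^u$ and $U$ by $Eu$.
With $P=O_p(E)$ and $Q=O_p(H)=\varphi_u(P\cap E_u)$, the claim now reads
$$\tau_{E,c}(t_U(M))=\tau_{H,c^u}(M).$$

If $M=M_1\oplus M_2$, then $t_U(M)$ is the direct sum of the spaces $M_{y_1}\otimes\cdots\otimes M_{y_n}$ for $y\in\{1,2\}^n$.
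As $E$ permutes the $n$ positions transitively, it fixes only the two constant sequences.
By Lemma \ref{permuted}, the left side is therefore additive in $M$, as is the right side.
So we may assume that $M$ is indecomposable. By the Krull--Schmidt theorem, $M\mid FX$ for a transitive $H$-set $X$.
Since $Q$ is normal in $H$, either $X^Q=\emptyset$ or $X^Q=X$.

Suppose that $X^Q=\emptyset$.
An element $g\in P\cap E_u$ acts on the first coordinate of $X^n$ as $\varphi_u(g)$, so $(X^n)^P=\emptyset$ too.
Lemma \ref{permuted} and (\ref{summand}) give $M(Q)=0$ and $t_U(M)(P)=0$, and both sides vanish.

Suppose that $X^Q=X$.
Then $M$ is an indecomposable module for the cyclic $p'$-group $H/Q$, so it is a line affording a character $\psi:H/Q\longrightarrow F^\times$.
View $\psi\circ\varphi_u$ as a character of $PE_u/P$, and extend it to a character $\lambda$ of the cyclic group $E/P$.
By (\ref{hi}), an element $g\in E$ acts on the line $t_U(M)$ by the scalar
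$$\prod_{i=1}^n\lambda(g_{\pi(i)}^{-1}gg_i)=\lambda(g)^n.$$
So $P$ acts trivially and $c$ acts by $\lambda(c^n)=\psi(c^u)$.
Both sides equal the lift of this root of unity, and (\ref{key}) is proved.

\medskip
(b) Put $k_E=|E\backslash U/H|$.
The $(E,c)$-coordinate of $\Phi$ is a product of $k_E$ coordinate functions.
Hence $\Phi$ is multiplicative, commutes with $\delta_{-1}$, and is algebraic of degree at most $|U/H|$.
For $m\in\Z$ we have $\Phi(m\cdot1)=(m^{k_E})_{(E,c)}$, and $k_E=|U/H|$ when $E$ is trivial, so the degree is exactly $|U/H|$.
Both $\Phi\circ\tilde l_H$ and $\tilde l_G\circ\tilde B(U)$ send $b$ to $\big(\prod_{u\in E\backslash U/H}b_{E^u}\big)_{(E,c)}$.

\medskip
(c) The function $\Phi\circ\tau_H$ is algebraic, and by (a) it sends $[M]$ to $\tau_G([t_U(M)])$.
By Lemma \ref{differences} its image lies in $\tau_G(T(G))$.
Since $\tau_G$ is injective, we obtain an algebraic function $\tau_G^{-1}\circ\Phi\circ\tau_H$ sending $[M]$ to $[t_U(M)]$.
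So $T(U)$ exists, and $\Phi\circ\tau_H=\tau_G\circ T(U)$.

\medskip
(d) Let $f:\tilde T(H)\longrightarrow\Pi$ be any multiplicative function with $f\circ\tau_H=\tau_G\circ T(U)$.
Given $z\in\tilde T(H)$, write $mz=\tau_H(a)$ with $m\geq1$ and $a\in T(H)$.
By (c), $f$ agrees with $\Phi$ on the image of $\tau_H$, so $f(m\cdot1)=(m^{k_E})_{(E,c)}$.
From $f(m\cdot1)f(z)=f(\tau_H(a))$ we get
$$f(z)_{(E,c)}=m^{-k_E}\,\tau_G\big(T(U)(a)\big)_{(E,c)}.$$
This determines $f$, which proves uniqueness.
It applies to $\Phi$ for every choice of representatives, so $\Phi$ is independent of that choice.
Finally, $\tau_G(T(U)(a))$ satisfies (\ref{invariance}), and $m^{-k_E}$ is a rational number depending only on the conjugacy class of $E$.
Therefore $\Phi(z)$ satisfies (\ref{invariance}), that is, $\Phi(z)\in\tilde T(G)$.
\end{proof}

\section{Unit Groups as Inflation Functors}\label{UnitGp}

An inflation functor (see \cite{Bouc}) amounts to an abelian group $A(G)$ for each finite group $G$,
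and a homomorphism $A(U):A(H)\longrightarrow A(G)$ for each isomorphism class of right-free $(G,H)$-bisets $U$.
In multiplicative notation, identity bisets must act as identity maps, and
\begin{equation}\label{axioms}
A(U\sqcup U')=A(U)\cdot A(U'),\qquad A(U\times_HV)=A(U)\circ A(V),
\end{equation}
where $V$ is a right-free $(H,L)$-biset.
To treat all groups at once, take $F$ algebraically closed and fix one lifting of its roots of unity to characteristic zero.
We recover the application in \cite[Section 10]{Carman}, with no need to compare the elements $c^u$ for composite bisets.

\begin{corollary}
The unit groups $T(-)^\times$ and $\tilde T(-)^\times$ are inflation functors, as are their torsion subgroups,
and the ghost maps form a morphism of inflation functors.
\end{corollary}
\begin{proof}
The functions $\tilde T(U)$ and $T(U)=\tau_G^{-1}\circ\tilde T(U)\circ\tau_H$ are multiplicative and send $1$ to $1$,
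so they restrict to homomorphisms on units and on torsion units.
They depend only on the isomorphism class of $U$, and are identity maps for identity bisets.

If $u_i$ and $v_j$ represent $U/H$ and $V/L$, then the pairs $(u_i,v_j)$ represent $(U\times_HV)/L$,
and with this choice $t_{U\times_HV}(M)\cong t_U(t_V(M))$.
The function $f=\tilde T(U)\circ\tilde T(V)$ is multiplicative.
It is algebraic because its coordinates are products of coordinate functions.
Now $f\circ\tau_L$ and $\tau_G\circ T(U\times_HV)$ agree on modules, hence everywhere by Lemma \ref{differences}.
The uniqueness in Theorem \ref{main} gives $f=\tilde T(U\times_HV)$.
The same argument, using (\ref{union}), gives $\tilde T(U)\cdot\tilde T(U')=\tilde T(U\sqcup U')$.
So (\ref{axioms}) holds for $\tilde T$, and it holds for $T$ because the ghost maps are injective and intertwine $T(U)$ with $\tilde T(U)$.
\end{proof}

\end{document}
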